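# A short proof of the Curto–Lee theorem on finite rank perturbations of 2-hyponormal weighted shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curto and Lee showed that a 2-hyponormal weighted shift with strictly increasing weights stays positively quadratically hyponormal when finitely many weights are moved slightly. We give a short, self-contained proof. The determinant recursion is written as a first-order system, and the theorem is reduced to two polynomial inequalities that are stable under perturbation and preserved by the system. We also give brief proofs of the other two main theorems of their paper.

## 1. Introduction

Let $T$ be a bounded operator on a complex Hilbert space, and write $[A,B]:=AB-BA$. One calls $T$ *subnormal* if it has a normal extension, and *hyponormal* if $[T^*,T]\ge0$. Two classes lie between these. The operator $T$ is *2-hyponormal* if
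$$
M_2(T):=\begin{pmatrix}[T^*,T]&[T^{*2},T]\\ [T^*,T^2]&[T^{*2},T^2]\end{pmatrix}\ge0,
$$
and it is *quadratically hyponormal* if $T+sT^2$ is hyponormal for all $s\in\mathbb C$. By a *weight sequence* we mean a bounded sequence $\alpha=\{\alpha_n\}_{n\ge0}$ of positive numbers. Its *weighted shift* acts on the standard basis of $\ell^2(\mathbb Z_+)$ by $W_\alpha e_n=\alpha_ne_{n+1}$.

Weighted shifts have been used to separate these classes since the work of Curto [3] and Curto and Fialkow [4]. Quadratic hyponormality of a shift is studied through a sequence of determinant polynomials, and the shift is called *positively quadratically hyponormal* when these have no negative coefficients. Curto and Lee [5] proved that:

(i) a subnormal shift loses subnormality under any finite perturbation that changes a weight other than $\alpha_0$ (Theorem 2.1);

(ii) every 2-hyponormal shift is positively quadratically hyponormal (Theorem 2.2); and

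(iii) if its weights are strictly increasing, the latter property survives small finite rank perturbations (Theorem 2.3).

Our main concern is (iii). It does not follow from (ii) by continuity alone, since infinitely many coefficients must be controlled at once. The argument in [5] uses a long expansion of the individual coefficients, a division into cases, a rescaling and a geometric series estimate. We replace these steps by one short induction on whole polynomials. No result of [5] is assumed, and we keep the numbering of its three theorems.

Several ingredients are not new. The tridiagonal determinants and the $2\times2$ test for 2-hyponormality go back to [3] and [4]. The polynomial called $f_n$ below appears in Baek, Exner, Jung and Li [1, §3], who follow Exner, Jung, Lee and Park [6] in treating shifts with a recursively generated tail. Iterating our recursion (4.2) gives the expansion [5, (5.3)]. Lemma 5.1 is Claim 2 of [5, §5], for which we supply a direct proof, and Section 3 is a standard use of uniqueness in the moment problem. The new step is the pair of inequalities (5.3), which we have not seen elsewhere.

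## 2. Statement of Main Results

Throughout, $a_n:=\alpha_n^2$ and $a_{-1}=a_{-2}:=0$. Empty products equal $1$.

**Theorem 2.1 (Subnormal shifts).** *Suppose that $W_\alpha$ and $W_{\alpha'}$ are subnormal and that $\alpha'_n=\alpha_n$ for all but finitely many $n$. Then $\alpha'_n=\alpha_n$ for every $n\ge1$.*

For the other two theorems we use the notation of [5]:
$$
u_n:=a_n-a_{n-1},\qquad v_n:=a_na_{n+1}-a_{n-1}a_{n-2},\qquad w_n:=a_n(a_{n+1}-a_{n-1})^2,
$$
$$
p_n:=u_nv_{n+1}-w_n .
$$
For $W:=W_\alpha$, applying the commutators to basis vectors gives
$$
[W^*,W]e_n=u_ne_n,\qquad [W^{*2},W^2]e_n=v_ne_n,\qquad [W^{*2},W]e_{n+1}=\alpha_n(a_{n+1}-a_{n-1})e_n, \tag{2.1}
$$
and $[W^{*2},W]e_0=0$.

Put $t:=|s|^2$. By (2.1), the self-commutator $D(s):=[(W+sW^2)^*,W+sW^2]$ is tridiagonal. Its $n$-th diagonal entry is $u_n+tv_n$, and its $(n,n+1)$ entry has squared modulus $tw_n$. Let $d_n$ be the determinant of the compression of $D(s)$ to the span of $e_0,\dots,e_n$. Expansion along the last row gives
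$$
d_{-1}:=1,\qquad d_0=u_0+tv_0,\qquad d_{n+1}=(u_{n+1}+tv_{n+1})d_n-tw_nd_{n-1}\quad(n\ge0). \tag{2.2}
$$
Thus $d_n=\sum_{i=0}^{n+1}c(n,i)t^i$ is a polynomial in $t$. A hyponormal shift is *positively quadratically hyponormal* if all $c(n,i)\ge0$.

**Theorem 2.2.** *If $W_\alpha$ is 2-hyponormal, then*
$$
c(n,i)\ \ge\ v_0\cdots v_{i-1}\,u_i\cdots u_n\ \ge\ 0\qquad(n\ge0,\ 0\le i\le n+1).
$$
*Hence $W_\alpha$ is positively quadratically hyponormal. If $\alpha$ is also strictly increasing, all these coefficients are positive.*

**Theorem 2.3 (Finite rank perturbations).** *Let $\alpha$ be strictly increasing and let $W_\alpha$ be 2-hyponormal. For each $m\ge0$ there is $\delta>0$ such that $W_{\alpha'}$ is positively quadratically hyponormal, and quadratically hyponormal, whenever*
$$
|\alpha'_n-\alpha_n|<\delta\quad(n\le m),\qquad \alpha'_n=\alpha_n\quad(n>m).
$$

The dependence of $\delta$ on $m$ cannot be removed. Indeed, $\alpha_{m+1}-\alpha_m\to0$, and moving $\alpha_m$ past $\alpha_{m+1}$ destroys hyponormality.

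## 3. Proof of Theorem 2.1

We use Berger's theorem [2, III.8.16]: if $W_\alpha$ is subnormal, there is a probability measure $\mu$ on $[0,\|W_\alpha\|^2]$ with
$$
\gamma_n:=a_0\cdots a_{n-1}=\int x^n\,d\mu(x)\qquad(n\ge0).
$$

*Proof of Theorem 2.1.* Let $\gamma'_n$ and $\mu'$ correspond to $\alpha'$. Since the weights eventually agree, there are $N$ and $c>0$ with $\gamma'_n=c\gamma_n$ for $n\ge N$. The compactly supported measures $x^Nd\mu'$ and $c\,x^Nd\mu$ then have the same moments, so they are equal by the Weierstrass approximation theorem. Hence $\mu'=c\mu$ on $(0,\infty)$, and therefore $\gamma'_n=c\gamma_n$ for all $n\ge1$. It follows that $a'_n=\gamma'_{n+1}/\gamma'_n=a_n$ for $n\ge1$. $\square$

## 4. Proof of Theorem 2.2

For real polynomials in $t$, write $F\succeq G$ if $F-G$ has no negative coefficient. Such inequalities may be added, and may be multiplied by any polynomial $H\succeq0$.

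For an arbitrary weight sequence put $f_n:=d_n-u_nd_{n-1}$, so that $f_0=tv_0$. By (2.2),
$$
f_{n+1}=tv_{n+1}d_n-tw_nd_{n-1}.
$$
Substituting $d_n=f_n+u_nd_{n-1}$ yields, for $n\ge0$, the system
$$
d_{n+1}=u_{n+1}d_n+f_{n+1}, \tag{4.1}
$$
$$
f_{n+1}=tv_{n+1}f_n+tp_nd_{n-1}. \tag{4.2}
$$

*Proof of Theorem 2.2.* By (2.1), the compression of $M_2(W_\alpha)$ to the span of $e_n\oplus0$ and $0\oplus e_{n+1}$ has diagonal entries $u_n$, $v_{n+1}$ and determinant $p_n$. Also $v_0=a_0a_1>0$. Hence
$$
u_n\ge0,\qquad v_n\ge0,\qquad p_n\ge0\qquad(n\ge0). \tag{4.3}
$$
We claim that
$$
f_n\succeq v_0\cdots v_n\,t^{n+1},\qquad d_n\succeq\sum_{i=0}^{n+1}v_0\cdots v_{i-1}u_i\cdots u_n\,t^i. \tag{4.4}
$$
Both are equalities for $n=0$. If they hold up to $n$, then $d_{n-1}\succeq0$, so (4.2) gives the first inequality for $n+1$, and (4.1) then gives the second. This proves (4.4). Finally, if $\alpha$ is strictly increasing, every $u_n$ and $v_n$ is positive. $\square$

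## 5. Proof of Theorem 2.3

We need one estimate on the unperturbed weights.

**Lemma 5.1.** *If $\alpha$ is strictly increasing and $W_\alpha$ is 2-hyponormal, there is $K>0$ such that $v_{n+1}\le Ku_{n+1}$ for all $n\ge1$.*

*Proof.* The definitions give
$$
v_{n+1}=a_{n+1}(u_{n+1}+u_{n+2})+a_n(u_n+u_{n+1}),\qquad w_n=a_n(u_n+u_{n+1})^2. \tag{5.1}
$$
Using $a_{n+1}-a_n=u_{n+1}$ and $a_n-u_n=a_{n-1}$, we obtain
$$
p_n=a_{n+1}u_n(u_{n+1}+u_{n+2})-a_nu_{n+1}(u_n+u_{n+1})=a_{n+1}u_nu_{n+2}-a_{n-1}u_{n+1}^2 .
$$
For $n\ge1$ let $\rho_n:=a_{n-1}a_nu_{n+1}/u_n>0$. Then
$$
\rho_{n+1}-\rho_n=\frac{a_np_n}{u_nu_{n+1}}\ge0 .
$$
Let $M:=\sup_n a_n$. The positive numbers $u_n$ tend to $0$, so $u_{n+1}<u_n$ for infinitely many $n$. Thus $\rho_n\le M^2$ for infinitely many $n$, and by monotonicity for all $n$. Consequently
$$
\frac{\rho_1}{M^2}\le\frac{u_{n+1}}{u_n}\le\frac{M^2}{a_0a_1}\qquad(n\ge1).
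$$
By (5.1), $v_{n+1}\le M(u_n+2u_{n+1}+u_{n+2})$, and the lemma follows. $\square$

After a perturbation, finitely many $p_n$ may be negative, and $f_n$ may acquire negative coefficients. We shall allow $f_n$ a deficit $g_n$, and pay for it from a reserve $Ktg_n$ kept in $d_n$.

*Proof of Theorem 2.3.* Take $K$ from Lemma 5.1 and put $N:=m+2$. Primes denote quantities formed from $\alpha'$. The numbers $u_{n+1}$, $v_{n+1}$ and $p_n$ involve only weights of index at least $n-1$, so they are unchanged by the perturbation when $n\ge N$.

*Choice of $\delta$.* For $\varepsilon>0$ let $g:=\varepsilon\sum_{i=0}^N(2Kt)^i$. Then
$$
(1-Kt)g=\varepsilon\Bigl(1+\tfrac12\sum_{i=1}^N(2Kt)^i-\tfrac12(2Kt)^{N+1}\Bigr),
$$
which has positive coefficients in degrees $0,\dots,N$. By (4.4), each $d_n$ has positive coefficients in degrees $0,\dots,n+1$, and $f_N\succeq v_0\cdots v_Nt^{N+1}$. We can therefore fix $\varepsilon$ so small that both
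$$
d_N-Ktg\qquad\text{and}\qquad f_N+(1-Kt)g \tag{5.2}
$$
have positive coefficients in all degrees $0,\dots,N+1$. Neither has terms of higher degree.

The finitely many coefficients of $d_0,\dots,d_{N-1}$ and of the polynomials (5.2) depend continuously on $\alpha_0,\dots,\alpha_m$. Keeping $K$ and $g$ fixed, choose $\delta$ so that these coefficients remain positive for $\alpha'$, and so that $\alpha'$ is positive and strictly increasing.

*The induction.* Set $g_N:=g$ and $g_{n+1}:=tv_{n+1}g_n$, so that every $g_n\succeq0$. We claim that
$$
d'_n\succeq Kt\,g_n,\qquad f'_n\succeq(Kt-1)\,g_n\qquad(n\ge N). \tag{5.3}
$$
The case $n=N$ holds by the choice of $\delta$. Suppose (5.3) holds from $N$ up to $n$. Then $d'_{n-1}\succeq0$, and $p_n\ge0$ by (4.3), so (4.2) gives
$$
f'_{n+1}\succeq tv_{n+1}f'_n\succeq(Kt-1)g_{n+1}.
$$
By (4.1) and Lemma 5.1,
$$
\begin{aligned}
d'_{n+1}&\succeq Ku_{n+1}\,tg_n+(Kt-1)g_{n+1}\\
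&=(Ku_{n+1}-v_{n+1})\,tg_n+Ktg_{n+1}\ \succeq\ Ktg_{n+1}.
\end{aligned}
$$
This proves (5.3). Hence $d'_n\succeq0$ for every $n$, and $W_{\alpha'}$ is positively quadratically hyponormal.

Finally, $d'_n(t)\ge d'_n(0)=u'_0\cdots u'_n>0$ for $t\ge0$. By Sylvester's criterion, every leading finite section of $D'(s)$ is positive definite. So $D'(s)\ge0$ for all $s$, and $W_{\alpha'}$ is quadratically hyponormal. $\square$

## 6. Related Remarks

**Remark 6.1 (Strict positivity).** The proof also shows that $c'(n,i)>0$ for all $n\ge0$ and $0\le i\le n+1$. For $n<N$ this is part of the choice of $\delta$. For $n\ge N$, let $A_n:=d'_n-Ktg_n$ and $B_n:=f'_n-(Kt-1)g_n$. The computation above gives
$$
B_{n+1}\succeq tv_{n+1}B_n,\qquad A_{n+1}\succeq u_{n+1}A_n+B_{n+1}.
$$
By the first inequality, the coefficient of $t^{n+1}$ in $B_n$ is positive for every $n\ge N$. By the second and induction, $A_n$ has positive coefficients in all degrees $0,\dots,n+1$, and hence so does $d'_n$.

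**Remark 6.2 (Coefficients of high degree).** In the arXiv version of [5], the estimate (5.8) bounds $c'(N+j,i)$ below by a positive multiple of $c'(N+3,i)$ minus an error term, with $N$ as defined there. Since $c'(N+3,i)=0$ for $i>N+4$, that estimate as printed gives no positive lower bound in this range. The inequalities (5.3) above treat all degrees at once, so no separate argument is needed.
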